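\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem*{hypothesis}{Hypothesis}

\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\cR}{\mathcal R}
\newcommand{\cG}{\mathcal G}
\newcommand{\cE}{\mathcal E}
\newcommand{\env}{\mathbf w}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}

\title{\bf\Large Maximal Entropy Random Walks beyond $\Z$:\\ Positive speed on every quasi-transitive graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

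\begin{document}
\maketitle

\begin{abstract}
Duboux, Gerin and Offret showed that on $\Z$, with bounded non-constant i.i.d.\ loops, every Maximal Entropy Random Walk (MERW) moves at a positive speed. We prove that linear escape takes place on all infinite quasi-transitive graphs, among them $\Z^d$ and every other Cayley graph. Almost surely, all MERWs satisfy $\liminf d(X_0,X_n)/n\ge c$ for one deterministic $c>0$.

On periodic one-dimensional graphs we find the exact speed in every bounded stationary ergodic environment, and we determine when it vanishes. On regular trees some MERWs have no limiting speed, so the lower limit cannot be replaced by a limit in general.

\medskip\noindent
{\bf AMS Classification (2020):} 60K37, 60J45, 05C81, 82B41
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Maximal Entropy Random Walks on infinite graphs}

Let $G$ be an infinite connected simple graph of bounded degree. We write $I$ for its vertex set, $d$ for its distance and $B(x,s)$ for its closed balls. A \emph{weighted adjacency matrix} is a symmetric matrix $A=(a_{x,y})$ with bounded entries, such that $a_{x,y}\ge a_*>0$ on the edges, $a_{x,x}=w_x\ge0$, and all other entries vanish. The family $\env=(w_x)_{x\in I}$ is the \emph{loop environment}. When the edges have weight one, $A=A_0+\mathrm{diag}(\env)$, where $A_0$ is the usual adjacency matrix.

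Denote by $a^{(n)}_{x,y}$ the entries of $A^n$. The \emph{combinatorial spectral radius} and the Green function are
\[
\lambda=\limsup_{n\to\infty}\big(a^{(n)}_{x,y}\big)^{1/n},\qquad
\cG(x,y)=\sum_{n\ge0}\frac{a^{(n)}_{x,y}}{\lambda^n},\qquad g(x)=\cG(x,x).
\]
By symmetry, $\lambda$ is also the norm of $A$ on $\ell^2(I)$. The letter $\rho$ stands for the spectral radius of $A_0$. Following Vere-Jones \cite{VJ}, $A$ is called \emph{$R$-transient} if $g$ is finite, and \emph{$R$-recurrent} otherwise.

\begin{defi}
Let $\psi:I\to(0,\infty)$ solve $A\psi=\lambda\psi$. The MERW attached to $\psi$ is the Markov chain $(X_n)_{n\ge0}$ with kernel
\[
p_{x,y}=a_{x,y}\frac{\psi(y)}{\lambda\,\psi(x)}.
\]
Its law when $X_0=x$ is denoted by $\PP^\psi_x$.
\end{defi}

These chains come from \cite{BDLW}, where they were found to localize on finite disordered graphs. Their theory on infinite graphs is developed in \cite{DO}. An $R$-transient matrix may have many positive eigenvectors, hence many MERWs.

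Duboux, Gerin and Offret \cite[Theorems 3.1 and 3.4]{DGO} treated $G=\Z$ with bounded non-constant i.i.d.\ loops. They proved that $X_n/n$ tends to $v$ or $-v$ for every MERW, where $v=1/\E[g(0)]>0$. Their argument rests on continued fractions for the two extremal eigenvectors. In \cite[Section 4]{DGO} they ask what happens with weighted edges, on other one-dimensional graphs, on trees, and on $\Z^d$.

\subsection{Our results: MERWs on quasi-transitive graphs}

Recall that $G$ is \emph{quasi-transitive} if its automorphism group has finitely many orbits on $I$.

\begin{itemize}
\item Section \ref{sec:det} deals with a fixed environment. Under a summability condition, Proposition \ref{prop:clock} shows that the range $\cR_n=\{X_0,\dots,X_{n-1}\}$ of every MERW satisfies
\begin{equation}\label{eq:clock}
\lim_{n\to\infty}\frac1n\sum_{x\in\cR_n}g(x)=1 .
\end{equation}
On $\Z$ the range is an interval, so this is a general form of the identity $v=1/\E[g(0)]$.

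\item Section \ref{sec:iid} deals with i.i.d.\ loops, under the same hypothesis as \cite{DGO}.
\begin{itemize}
\item Our main result is Theorem \ref{th:main}. On every quasi-transitive graph there is $c>0$ such that, in almost every environment, all MERWs satisfy \eqref{eq:clock} and
\[
\liminf_{n\to\infty}\frac{d(X_0,X_n)}n\ge c .
\]
No description of the eigenvectors is needed.
\item Corollary \ref{cor:sub} extends this to weighted subgraphs. It covers random edge weights, percolation clusters of $\Z^d$, and Galton--Watson trees with bounded offspring.
\item Theorem \ref{th:tree} shows that the lower limit is the right notion at this level of generality. On a regular tree of degree at least $3$, there is almost surely a MERW for which $d(X_0,X_n)/n$ does not converge.
\end{itemize}

\item Section \ref{sec:erg} deals with periodic one-dimensional graphs, such as strips and $\Z$ with edges of bounded range. Theorem \ref{th:erg} gives convergence to an explicit velocity $\pm v$ for all MERWs, assuming only that the loops and edge weights are stationary and ergodic. One has $v>0$ exactly when $g$ is integrable. This contains the theorem of \cite{DGO}.
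\end{itemize}

On $\Z^d$ with $d\ge2$ we prove linear escape, but we do not prove that $X_n/n$ converges.

\subsubsection*{Connection with random walks in random potentials}

If the loops are at most $M$ and $\lambda=\rho+M$, a MERW is a Doob transform of a walk killed by the potential $M-w_x$. The closest earlier work on such walks is by Sznitman \cite{Sz}. For Brownian motion among Poissonian obstacles, conditioned to reach a distant point, he showed that the mean travel time is at most linear in the distance. Kosygina and Mountford \cite{KM} point out that his argument carries over to $\Z^d$, and they prove the annealed counterpart. Ioffe and Velenik \cite{IV} prove an annealed law of large numbers.

Two of our ideas go back to \cite{Sz}. The first is to weigh the killing against an exponential bound on the harmonic function (Lemma \ref{lem:range}). The second is to control the traps by greedy lattice animals \cite{CGGK} (Lemma \ref{lem:poly}). On graphs of exponential growth, traps within distance $n$ may have volume of order $n$, and we rely on \eqref{eq:clock} instead. This identity is an inhomogeneous analogue of the Dvoretzky--Erd\H os theorem on the range \cite{DE}. It is also what gives an almost sure statement for all $\psi$ at once.

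On $\Z^d$, Groathouse, Janjigian and Rassoul-Agha \cite{GJR} construct shift-covariant positive solutions. They confine the limit points of $X_n/n$ to the zero set of a rate function, which does not rule out a zero speed at the edge of the spectrum. Lyapunov exponents on trees are studied in \cite{Wi}. Laws of large numbers for random walks in random environment on strips are due to Goldsheid \cite{Go} and Roitershtein \cite{Ro}, and Section \ref{sec:erg} follows their approach through hitting times.

\section{MERW on graphs: deterministic environments}\label{sec:det}

In this section $A$ is any weighted adjacency matrix and $o$ is a fixed vertex. By an eigenvector we always mean a solution of $A\psi=\lambda\psi$.

\subsection{Preliminaries}

For a path $\gamma=(x_0,\dots,x_n)$, put $|\gamma|=n$ and $a_\gamma=\prod_i a_{x_{i-1},x_i}$. Multiplying the transition probabilities gives
\begin{equation}\label{eq:path}
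\PP^\psi_{x_0}\big((X_0,\dots,X_n)=\gamma\big)=\frac{a_\gamma}{\lambda^n}\,\frac{\psi(x_n)}{\psi(x_0)} .
\end{equation}
In particular the return probabilities
\[
r_m(x):=\PP^\psi_x(X_m=x)=a^{(m)}_{x,x}\lambda^{-m}
\]
are the same for all MERWs, and their sum is $g(x)$. We shall often use the following Harnack inequality, which is clear for neighbours and then follows by induction:
\begin{equation}\label{eq:harnack}
f\ge0,\quad Af\le\lambda'f\qquad\Longrightarrow\qquad f(y)\le(\lambda'/a_*)^{d(x,y)}f(x).
\end{equation}
Thus a non-negative eigenvector is either zero or positive, and $p_{x,y}\ge(a_*/\lambda)^2$ on every edge.

Let $F(x,z)$ be the sum of $a_\gamma\lambda^{-|\gamma|}$ over the paths from $x$ that end at their first visit to $z$.

\begin{lem}\label{lem:F}
The function $F$ is finite. If $d(o,z_k)\to\infty$, then $F(\cdot,z_k)/F(o,z_k)$ converges along a subsequence to a positive eigenvector.
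\end{lem}

\begin{proof}[Proof of Lemma \ref{lem:F}]
Replace $\lambda$ by $\lambda'>\lambda$ in the definitions of $\cG$ and $F$. Then $f=F(\cdot,z)=\cG(\cdot,z)/\cG(z,z)$ is finite, $f(z)=1$, and $Af\le\lambda'f$ with equality outside $z$. By \eqref{eq:harnack} and monotone convergence, these properties persist as $\lambda'\downarrow\lambda$. The second claim follows from \eqref{eq:harnack} and a diagonal extraction.
\end{proof}

\subsection{Reading the time from the range}

\begin{prop}\label{prop:clock}
Set $\bar r_m=\max\{r_m(x):d(o,x)\le m^{10}\}$ and assume that
\begin{equation}\label{eq:H}
\sum_{m\ge1}\bar r_m<\infty .
\end{equation}
Then $A$ is $R$-transient, and \eqref{eq:clock} holds $\PP^\psi_o$-a.s.\ for every positive eigenvector $\psi$.
\end{prop}

\begin{proof}[Proof of Proposition \ref{prop:clock}]
For fixed $x$ one has $r_m(x)\le\bar r_m$ for large $m$, so $g$ is finite. A newly discovered vertex $x$ will receive $g(x)$ visits on average. We show that the total number of these visits concentrates, treating separately each dyadic range of delays.

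Let $\iota_t=\one_{\{X_t\notin\cR_t\}}$. Fix $n$ and, for $L=2^i\le n$, set
\[
D_i=\sum_{t<n}\iota_t\sum_{L\le m<2L}\big(\one_{\{X_{t+m}=X_t\}}-r_m(X_t)\big).
\]
Put $\eps_i=\sum_{L\le m<2L}\bar r_m$. For $t<n$, the sum $\sum_{L\le m<2L}r_m(X_t)$ is at most $e_i$, where $e_i=L$ if $L<n^{1/10}$ and $e_i=\eps_i$ otherwise.

Cut $[0,n)$ into consecutive intervals of length $L$, the last one being possibly shorter. There are at most $2n/L$ of them. The interval starting at $t_0$ contributes $U-U'$ to $D_i$, where $U$ collects the indicators and $U'$ the return probabilities. Clearly $0\le U'\le Le_i$. The vertices $X_t$ with $\iota_t=1$ are distinct, so each time in $[t_0+L,t_0+3L)$ is counted at most once in $U$. Hence $0\le U\le2L$.

By the Markov property, $U-U'$ is centred given $X_0,\dots,X_{t_0}$. Therefore
\[
\E[(U-U')^2]\le2L\,\E[U']+\E[U'^2]\le2L^2(e_i+e_i^2).
\]
Moreover $U-U'$ is known by time $t_0+3L$. So intervals whose indices differ by $3$ or more give orthogonal contributions, and
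\[
\E[D_i^2]\le20\,nL\,(e_i+e_i^2).
\]
The $\eps_i$ are summable, hence bounded. The inequalities of Minkowski and Cauchy--Schwarz now yield
\[
\E\Big[\Big(\frac1n\sum_{2^i\le n}|D_i|\Big)^2\Big]
\le Cn^{-7/10}+C\Big(\sum_{2^i\le n}\sqrt{\eps_i2^i/n}\Big)^2
\le Cn^{-7/10}+C'\sum_{2^i\le n}\eps_i\sqrt{2^i/n}.
\]
Fix $\delta\in(0,1)$. The right-hand side is summable along $n_k=\lceil(1+\delta)^k\rceil$. Thus, almost surely, $\sum_{2^i\le n}|D_i|=o(n)$ along this sequence.

Write $\Gamma_n=\sum_{x\in\cR_n}g(x)$. If $N\in[\delta n,2n]$ is a power of two, then along the same sequence
\[
K(n,N):=\sum_{t<n}\iota_t\sum_{0\le m<N}\one_{\{X_{t+m}=X_t\}}
=\sum_{x\in\cR_n}\sum_{m<N}r_m(x)+\sum_{2^i<N}D_i=\Gamma_n+o(n).
\]
Here we used that $\sum_{m\ge N}r_m(x)\le\sum_{m\ge\delta n}\bar r_m\to0$ uniformly over $x\in B(o,n)$. For $N\in[n,2n)$ every time in $[0,n)$ is counted, so $K(n,N)\ge n$. For $N\in[\delta n,2\delta n)$ we have $K(n,N)\le n+N\le(1+2\delta)n$. Hence
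\[
1-o(1)\le\Gamma_{n_k}/n_k\le1+2\delta+o(1).
\]
Since $\Gamma_n$ is non-decreasing, \eqref{eq:clock} follows by letting $\delta\to0$ along a sequence.
\end{proof}

\subsection{The extremal eigenvectors of a one-dimensional graph}

\begin{defi}
The graph $G$ is \emph{one-dimensional} if it has an automorphism $\theta$ with finitely many orbits.
\end{defi}

These orbits are all infinite, because $G$ is infinite and locally finite. Choose a set $I_0$ of representatives and define the \emph{height} by $h(\theta^kx)=k$ for $x\in I_0$. Let $J$ be the largest height difference across an edge, and put $S_k=\{x:k\le h(x)<k+J\}$. The sets $S_k$ are finite translates of one another, and a path enters $\{h\ge k\}$ through $S_k$.

The next statement is an instance of the classical correspondence between thin ends and Martin boundary points \cite{PW}. We include its short proof.

\begin{prop}\label{prop:two}
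Let $G$ be one-dimensional. The limits
\[
\psi^\pm=\lim_{h(z)\to\pm\infty}F(\cdot,z)/F(o,z)
\]
exist and are positive eigenvectors.
\begin{enumerate}
\item If $A$ is $R$-recurrent, every positive eigenvector is a multiple of $\psi^+=\psi^-$.
\item If $A$ is $R$-transient, then $h(X_n)\to\pm\infty$ a.s.\ under $\PP_x^{\psi^\pm}$. Every positive eigenvector has the form $\psi=\kappa_+\psi^++\kappa_-\psi^-$ with $\kappa_\pm\ge0$, and
\begin{equation}\label{eq:mix}
\PP^\psi_x=\frac{\kappa_+\psi^+(x)}{\psi(x)}\,\PP^{\psi^+}_x+\frac{\kappa_-\psi^-(x)}{\psi(x)}\,\PP^{\psi^-}_x .
\end{equation}
\end{enumerate}
\end{prop}

\begin{proof}[Proof of Proposition \ref{prop:two}]
Let $H_k(x,y)$ be the sum of $a_\gamma\lambda^{-|\gamma|}$ over the paths from $x$ to $y$ that end at their first entrance into $\{h\ge k\}$. Call a non-negative eigenvector \emph{rightward} if
\begin{equation}\label{eq:right}
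\psi(x)=\sum_{y\in S_k}H_k(x,y)\psi(y)\qquad\text{whenever }h(x)<k .
\end{equation}
For positive $\psi$, \eqref{eq:path} shows that this means $\sup_nh(X_n)=+\infty$ a.s., from every starting point. The function $F(\cdot,z)$ satisfies \eqref{eq:right} as soon as $h(z)\ge k$. So the limits given by Lemma \ref{lem:F} when $h(z)\to+\infty$ are rightward.

Let $\psi,\psi'$ be positive and rightward. By \eqref{eq:right}, the values of $\psi/\psi'$ on $\{h<k\}$ are convex combinations of its values on $S_k$. By \eqref{eq:harnack}, the latter differ by a factor at most $C$, independent of $k$. Hence $\sup\psi/\psi'\le C\inf\psi/\psi'$. Now $\psi-(\inf\psi/\psi')\psi'$ is rightward, and its ratio to $\psi'$ has infimum zero. By the same inequality it cannot be positive, so it vanishes. Thus rightward eigenvectors are proportional, and the limit $\psi^+$ exists. The same goes for $\psi^-$.

If $A$ is $R$-recurrent, every MERW visits every vertex, which gives (1).

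If $A$ is $R$-transient, every MERW visits $S_0$ finitely often, so $h(X_n)$ eventually keeps one sign, and $|h(X_n)|\to\infty$. For $\psi^+$ the limit can only be $+\infty$. For general $\psi$, the function $f(x)=\psi(x)\PP^\psi_x(h(X_n)\to+\infty)$ is a non-negative eigenvector. If it is positive, $\PP^f_x$ is $\PP^\psi_x$ conditioned on $h(X_n)\to+\infty$, so $f$ is rightward. In all cases $f=\kappa_+\psi^+$, and likewise $\psi-f=\kappa_-\psi^-$. Finally \eqref{eq:mix} follows from \eqref{eq:path}.
\end{proof}

\section{MERW on quasi-transitive graphs: i.i.d.\ loop environments}\label{sec:iid}

In this section $G$ is quasi-transitive, $A=A_0+\mathrm{diag}(\env)$, and $\env$ has law $\mu=\nu^{\otimes I}$. We keep the assumption of \cite{DGO}, which says that the loops are bounded and not constant.

\begin{hypothesis}[Hyp-$\nu$]
The support of $\nu$ is contained in $[0,M]$, contains $M$, and is not reduced to $\{M\}$.
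\end{hypothesis}

We write $V_x=M-w_x$. Constants $c,C$ are deterministic and depend only on $G$ and $\nu$.

\begin{thm}\label{th:main}
Let $G$ be an infinite connected locally finite quasi-transitive graph, and assume Hyp-$\nu$. There is $c>0$ such that the following holds for $\mu$-almost every $\env$. One has $\lambda=\rho+M$, the matrix $A$ is $R$-transient, and for every positive eigenvector $\psi$ and every $o\in I$,
\[
\lim_{n\to\infty}\frac1n\sum_{x\in\cR_n}g(x)=1
\qquad\text{and}\qquad
\liminf_{n\to\infty}\frac{d(o,X_n)}n\ge c\qquad\PP^\psi_o\text{-a.s.}
\]
\end{thm}

The exceptional set of environments does not depend on $\psi$. The proof compares the distance with the size of the range, and then the size of the range with the time.

\subsection{From the range to the distance}

\begin{lem}\label{lem:lambda}
Almost surely $\lambda=\rho+M$.
\end{lem}

\begin{proof}[Proof of Lemma \ref{lem:lambda}]
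The bound $\|A\|\le\rho+M$ is clear. Given $\eps>0$, choose a finitely supported unit vector $f$ with $\langle f,A_0f\rangle\ge\rho-\eps$. Its support has infinitely many disjoint images under automorphisms. Almost surely all loops exceed $M-\eps$ on one of them, and then $\|A\|\ge\rho+M-2\eps$.
\end{proof}

\begin{lem}\label{lem:range}
Put $\alpha=-\log(1-\E_\mu[V_o]/\lambda)>0$. For $\mu$-almost every $\env$ and every positive eigenvector $\psi$,
\[
\liminf_{n\to\infty}\frac{d(o,X_n)}{|\cR_n|}\ge\frac{\alpha}{\log(\lambda\rho)}\qquad\PP^\psi_o\text{-a.s.}
\]
\end{lem}

\begin{proof}[Proof of Lemma \ref{lem:range}]
Lemma \ref{lem:F}, applied to $A_0$, provides a deterministic $\varphi>0$ with $A_0\varphi=\rho\varphi$. Let $Q$ be the law of the chain started at $o$ with the sub-Markovian kernel $a_{x,y}\varphi(y)/(\lambda\varphi(x))$. At $x$ this chain is killed with probability $V_x/\lambda$. It does not depend on $\psi$.

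Let $\sigma_k$ be the time at which the $(k+1)$-th distinct vertex is reached, with $\sigma_k=\infty$ if this never happens. Consider a path $\gamma$ that ends at time $\sigma_k$, at a vertex $x$. Its probability $Q(\gamma)$ does not involve $w_x$. To reach a further vertex the chain must survive its next step, so
\[
\E_\mu[Q(\sigma_{k+1}<\infty)]\le\sum_\gamma\E_\mu[Q(\gamma)]\;\E_\mu[1-V_o/\lambda]=e^{-\alpha}\,\E_\mu[Q(\sigma_k<\infty)].
\]
By Markov's inequality and the Borel--Cantelli lemma, $\mu$-a.s.
\begin{equation}\label{eq:surv}
Q(\sigma_k<\infty)\le k^2e^{-\alpha k}\qquad\text{for all large }k .
\end{equation}

Fix such an environment, a positive eigenvector $\psi$, and $0<s<\alpha/\log(\lambda\rho)$. Let $\tau_k$ be the first time $n\ge\sigma_k$ at which $X_n\in B(o,sk)$. By \eqref{eq:path} and \eqref{eq:harnack}, a path $\gamma$ from $o$ to $y\in B(o,sk)$ satisfies
\[
\PP^\psi_o(\gamma)=Q(\gamma)\,\frac{\psi(y)}{\psi(o)}\,\frac{\varphi(o)}{\varphi(y)}\le(\lambda\rho)^{sk}\,Q(\gamma).
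\]
Summing over the paths that end at time $\tau_k$ gives
\[
\PP^\psi_o(\tau_k<\infty)\le(\lambda\rho)^{sk}\,Q(\sigma_k<\infty),
\]
which is summable by \eqref{eq:surv}. Thus $\PP^\psi_o$-a.s., for all large $k$, one has $d(o,X_n)>sk$ for every $n\ge\sigma_k$. It remains to take $k=|\cR_n|-1$, which tends to infinity because the MERW is irreducible on an infinite set.
\end{proof}

\subsection{The Green function along the range}

We now check \eqref{eq:H} and bound the average of $g$ over the range. There are two cases, according to the nature of $A_0$.

\begin{lem}\label{lem:trans}
Suppose that $\sum_m(A_0^m)_{x,x}\rho^{-m}<\infty$ for all $x$. Whenever $\lambda=\rho+M$, condition \eqref{eq:H} holds and $g\le C$.
\end{lem}

\begin{proof}[Proof of Lemma \ref{lem:trans}]
We have $r_m(x)\le((A_0+M)^m)_{x,x}\lambda^{-m}$, and the binomial formula gives
\[
\sum_{m\ge0}\frac{((A_0+M)^m)_{x,x}}{\lambda^m}=\frac\lambda\rho\sum_{m\ge0}\frac{(A_0^m)_{x,x}}{\rho^m}<\infty .
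\]
The terms of the first series depend only on the orbit of $x$, and there are finitely many orbits.
\end{proof}

For the remaining graphs we use a theorem that goes back to Guivarc'h and Varopoulos.

\begin{thm}[see {\cite[Theorems 7.8 and 5.13]{Wo}}]\label{th:woess}
Let $P$ be an irreducible nearest-neighbour transition matrix on a quasi-transitive graph $G$, invariant under its automorphisms, with spectral radius $\rho(P)$. If $\sum_mP^m(x,x)\rho(P)^{-m}=\infty$, then $|B(x,s)|\le C(1+s)^2$ for all $x$ and $s$.
\end{thm}

The Perron--Frobenius theorem, applied on the finite set of orbits, gives an automorphism-invariant function $\chi>0$ and a number $\rho'>0$ with $A_0\chi=\rho'\chi$. The matrix $P(x,y)=(A_0)_{x,y}\chi(y)/(\rho'\chi(x))$ is stochastic and invariant, and
\[
P^m(x,x)\rho(P)^{-m}=(A_0^m)_{x,x}\rho^{-m}.
\]
So every graph not covered by Lemma \ref{lem:trans} has at most quadratic growth.

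\begin{lem}\label{lem:poly}
Suppose that $|B(x,s)|\le C(1+s)^2$. Then $\mu$-a.s.\ condition \eqref{eq:H} holds, and $\sum_{x\in S}g(x)\le C|S|$ for all large enough finite connected sets $S\ni o$.
\end{lem}

\begin{proof}[Proof of Lemma \ref{lem:poly}]
Since $\chi$ takes finitely many values,
\[
(A_0^m)_{x,x}\,\chi(x)\le A_0^m\chi(x)=\rho'^m\chi(x)\le C|B(x,m)|\rho^m ,
\]
and therefore $\rho'=\rho$. For finitely supported $f$ it follows that
\begin{equation}\label{eq:form}
\cE(f):=\langle f,(\lambda-A)f\rangle=\sum_{\text{edges }\{x,y\}}\chi(x)\chi(y)\Big(\frac{f(x)}{\chi(x)}-\frac{f(y)}{\chi(y)}\Big)^2+\sum_xV_xf(x)^2 .
\end{equation}
Choose $\eta>0$ such that $q=\mu(V_o<\eta)<1$, and let $\ell(x)$ be the distance from $x$ to $\{y:V_y\ge\eta\}$. Apply the Cauchy--Schwarz inequality along a shortest path from $x$ to this set. We get
\begin{equation}\label{eq:poinc}
f(x)^2\le C(1+\ell(x))\,\cE_x(f),
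\end{equation}
where $\cE_x$ retains the terms of \eqref{eq:form} located in $B(x,\ell(x))$.

\medskip\noindent\emph{Step 1: a pointwise bound.}
Let $A_\Lambda$ be the restriction of $A$ to a finite set $\Lambda\ni x$. By \eqref{eq:form}, $\lambda-A_\Lambda$ is positive definite. For $f=(\lambda-A_\Lambda)^{-1}\one_x$ one has $\cE(f)=f(x)$, so \eqref{eq:poinc} gives $f(x)\le C(1+\ell(x))$. As $\Lambda\uparrow I$, the quantity $\lambda f(x)$ increases to $g(x)$. Hence
\begin{equation}\label{eq:gl}
g(x)\le C(1+\ell(x)).
\end{equation}

\noindent\emph{Step 2: condition \eqref{eq:H}.}
A ball of radius $L$ has at least $L$ vertices, so $\mu(\ell(x)>L)\le q^L$. By the Borel--Cantelli lemma, almost surely
\begin{equation}\label{eq:log}
\max_{x\in B(o,n)}\ell(x)\le C_1\log n\qquad\text{for all large }n.
\end{equation}
Summing \eqref{eq:poinc} over $x$ then gives $\|f\|^2\le C(\log n)^3\cE(f)$ for $f$ supported in $B(o,n)$. The norm of the non-negative symmetric matrix $A_{B(o,n)}$ is its largest eigenvalue, so it is at most $\lambda-c(\log n)^{-3}$. A path of length $m$ issued from $B(o,m^{10})$ stays in $B(o,2m^{10})$. Thus $\bar r_m\le\exp(-cm/(\log m)^3)$ for large $m$, which proves \eqref{eq:H}.

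\medskip\noindent\emph{Step 3: connected sets.}
For integers $n,L\ge1$, put $K=L^4$ and $k=\lceil n/K\rceil$. Let $E_{n,L}$ be the event that there are vertices $z_1,\dots,z_k$, at mutual distances larger than $2L$, such that
\[
\ell(z_i)>L\ \text{ for all } i\ge1\qquad\text{and}\qquad\sum_{i=1}^kd(z_{i-1},z_i)\le2n,\quad\text{where }z_0=o .
\]
The number of sequences that satisfy the last inequality is at most
\[
e^{2n/K}\Big(\max_x\sum_ze^{-d(x,z)/K}\Big)^k\le(CK^2)^k .
\]
The balls $B(z_i,L)$ are disjoint. Hence $\mu(E_{n,L})\le(CL^8q^L)^k\le e^{-k}$ for $L\ge L_0$, where $L_0$ is a constant. So almost surely, for all large $n$, none of the events $E_{n,L}$ with $L_0\le L\le C_1\log n$ occurs.

Take such $n$ and $L$, and a connected set $S\ni o$ of size $n$. Choose a maximal subset of $\{x\in S:\ell(x)>L\}$ with mutual distances larger than $2L$. Order it along a tour of a spanning tree of $S$; this tour has length less than $2n$. Since $E_{n,L}$ fails, the subset has at most $k-1\le n/L^4$ points. By maximality,
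\[
|\{x\in S:\ell(x)>L\}|\le\frac n{L^4}\max_x|B(x,2L)|\le\frac{Cn}{L^2}.
\]
For $L>C_1\log n$ the left-hand side vanishes by \eqref{eq:log}, and for $0\le L<L_0$ it is at most $n$. Summing over $L$ gives $\sum_{x\in S}\ell(x)\le Cn$, and \eqref{eq:gl} ends the proof.
\end{proof}

\subsection{Proof of the main theorem, and weighted subgraphs}

\begin{proof}[Proof of Theorem \ref{th:main}]
By Theorem \ref{th:woess}, one of Lemmas \ref{lem:trans} and \ref{lem:poly} applies. Fix an environment in which its conclusion, and those of Lemmas \ref{lem:lambda} and \ref{lem:range}, hold for all $o$. Let $\psi$ be any positive eigenvector. Proposition \ref{prop:clock} gives $R$-transience and \eqref{eq:clock}.

The range is connected, contains $o$, and its size tends to infinity. So $\sum_{x\in\cR_n}g(x)\le C|\cR_n|$ for large $n$, and \eqref{eq:clock} yields $\liminf|\cR_n|/n\ge1/C$. Lemma \ref{lem:range} concludes, with $c=\alpha/(C\log(\lambda\rho))$.
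\end{proof}

\begin{rem}
Some homogeneity of $G$ is needed. Glue to $\Z$ a complete graph on $k>3+M$ vertices. Then $A$ is a finite-rank perturbation of an operator of norm at most $2+M$, while $\lambda\ge k-1>2+M$. So there is a positive eigenvector in $\ell^2(I)$, and its MERW is positive recurrent in every environment.
\end{rem}

The proof does apply to many graphs without symmetries.

\begin{cor}\label{cor:sub}
Let $G'$ be a connected subgraph of the quasi-transitive graph $G$, with fixed edge weights in $[a_*,1]$. Assume that for all $s,\eps>0$, some ball of $G$ of radius $s$ has all its edges in $G'$, with weights at least $1-\eps$. Add i.i.d.\ loops satisfying Hyp-$\nu$. Then the conclusions of Theorem \ref{th:main} hold on $G'$, with the graph distance of $G'$ and the spectral radius $\rho$ of $G$.
\end{cor}

\begin{proof}[Proof of Corollary \ref{cor:sub}]
Large balls contain arbitrarily many disjoint images of a given finite set, so the proof of Lemma \ref{lem:lambda} still gives $\lambda=\rho+M$. Extend the loops to an i.i.d.\ family on $G$. The matrix of $G'$ is bounded entrywise by that of $G$, hence so are $r_m$ and $g$. The estimates of Lemmas \ref{lem:trans} and \ref{lem:poly} are therefore inherited. In Lemma \ref{lem:range}, keep the same $\varphi$. The killing probability is now at least $V_x/\lambda$, and $\lambda\rho$ is replaced by $\lambda\rho/a_*$. Nothing else changes.
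\end{proof}

The assumption on balls holds almost surely in each of the following cases, to which the corollary applies when the loops are independent of the graph:
\begin{itemize}
\item i.i.d.\ edge weights in $[a_*,1]$ whose support contains $1$;
\item the infinite cluster of supercritical Bernoulli percolation on $\Z^d$;
\item a supercritical Galton--Watson tree conditioned to survive, with maximal offspring $b<\infty$, viewed inside the regular tree of degree $b+1$.
\end{itemize}

\subsection{The case of a regular tree}

Let $G$ be the regular tree of degree $b+1\ge3$, so that $\rho=2\sqrt b$. For an oriented edge $e=(x,y)$ put $\beta_e=F(x,y)$. Let $\beta'_e$ and $\beta''_e$ be the same series, with each path $\gamma$ counted $|\gamma|$ and $|\gamma|^2$ times respectively.

The function $F$ is multiplicative along geodesics. Given a ray $\xi=(x_0,x_1,\dots)$ with $x_0=o$, the ratio $F(x,x_n)/F(o,x_n)$ is therefore eventually constant for each $x$. Its limit is a positive eigenvector $\psi_\xi$.

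\begin{thm}\label{th:tree}
Assume Hyp-$\nu$.
\begin{enumerate}
\item For each fixed ray $\xi$ and $\mu$-almost every $\env$, the ratio $d(o,X_n)/n$ converges $\PP^{\psi_\xi}_o$-a.s.\ to $1/\E_\mu[\beta'_e/\beta_e]>0$.
\item For $\mu$-almost every $\env$, there is a ray $\xi$ such that $d(o,X_n)/n$ has $\PP^{\psi_\xi}_o$-a.s.\ no limit.
\end{enumerate}
\end{thm}

We first collect some estimates. For $e=(x,y)$, write $f\to e$ if $f$ is one of the $b$ edges $(z,x)$ with $z\ne y$.

\begin{lem}\label{lem:beta}
One has $1/\lambda\le\beta_e\le b^{-1/2}$ and
\begin{equation}\label{eq:rec}
\beta_e=\frac1{\lambda-w_x-\sum_{f\to e}\beta_f},\qquad
\beta'_e=\beta_e^2\Big(\lambda+\sum_{f\to e}\beta'_f\Big),\qquad
\beta''_e\le2\lambda(\beta'_e)^2+\beta_e^2\sum_{f\to e}\beta''_f .
\end{equation}
Moreover $\beta'_e\in L^2(\mu)$ and $\beta''_e\in L^1(\mu)$.
\end{lem}

\begin{proof}[Proof of Lemma \ref{lem:beta}]
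The first identity comes from cutting a path at its returns to $x$. When $\env\equiv M$ it forces $\beta_e=b^{-1/2}$, and $\beta_e$ increases with the loops. Inserting this bound in the identity gives
\[
\lambda^{-2}\le\beta_e^2\le Z_x/b,\qquad\text{where }Z_x=(1+V_x/\sqrt b)^{-2}\le1 .
\]
The $Z_x$ are i.i.d.\ and $\|Z_x\|_2<1$.

Now replace $\lambda$ by a larger value. The three series are then bounded uniformly in $e$ and $\env$. Applying $-\lambda\,\partial/\partial\lambda$ once and twice to the first identity gives the other two relations in \eqref{eq:rec}. For $f\to e$, the variables $\beta'_f,\beta''_f$ are independent of $Z_x$ and distributed as $\beta'_e,\beta''_e$. Hence
\[
\|\beta'_e\|_2\le\lambda+\|Z_x\|_2\,\|\beta'_e\|_2,\qquad
\|\beta''_e\|_1\le2\lambda\|\beta'_e\|_2^2+\|Z_x\|_1\,\|\beta''_e\|_1 .
\]
So both norms remain bounded as $\lambda$ decreases to $\rho+M$, and monotone convergence concludes.
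\end{proof}

\begin{proof}[Proof of Theorem \ref{th:tree}]
Put $e_k=(x_k,x_{k+1})$ and write $\beta_k$ for $\beta_{e_k}$. Since $\psi_\xi(x_{k+1})/\psi_\xi(x_k)=1/\beta_k$, formula \eqref{eq:path} shows that the walk hits every $x_k$, say at time $T_k$. Given $\env$, the differences $T_{k+1}-T_k$ are independent. They have mean $t_k=\beta'_k/\beta_k$ and second moment at most $\lambda\beta''_k$. If $\sup_k\E_\mu[\beta''_k]<\infty$, Kolmogorov's criterion gives, for almost every $\env$,
\begin{equation}\label{eq:kolm}
T_n=\sum_{k<n}t_k+o(n)\qquad\PP^{\psi_\xi}_o\text{-a.s.}
\end{equation}

For a fixed ray, extend it to a bi-infinite line. The subtrees hanging from this line carry i.i.d.\ environments, so $(t_k)$ is stationary and ergodic. Thus $T_n/n\to\E_\mu[t_0]<\infty$. Between times $T_n$ and $T_{n+1}$ the walk stays within $T_{n+1}-T_n=o(n)$ of $x_n$. This proves (1).

For (2) we steer the ray, for long periods, through slow regions and then through fast ones. Constants below do not depend on the block length $L$.

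\medskip\noindent\emph{Step 1: the ray.}
Fix a neighbour $x_{-1}$ of $o$ and regard it as the parent of $o$. Suppose that $x_{jL}$ has been built. Consider two prescribed downward paths $(y_0,\dots,y_L)$ from $y_0=x_{jL}$, passing through different children. To each of them assign the score
\[
\Sigma=\sum_{i=1}^{L-1}\tilde\beta'_i/\tilde\beta_i ,
\]
where $\tilde\beta_i,\tilde\beta'_i$ are the series of the edge $(y_i,y_{i+1})$, restricted to paths that avoid $y_0$. They obey \eqref{eq:rec}, with $\tilde\beta_0=\tilde\beta'_0=0$.

The score involves only the loops in the subtree of $y_1$ that lie outside the subtree of $y_L$. So the two scores $\Sigma^1,\Sigma^2$ are i.i.d., and they are square integrable by Lemma \ref{lem:beta}. If $k!\le j<(k+1)!$ with $k$ even, continue the ray along the path with the larger score. Otherwise take the one with the smaller score. Ties go to the first path. Call $\Sigma_j$ the selected score.

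The subtree of $x_{(j+1)L}$ has not been inspected. Hence the successive blocks, each with the side branches attached to $x_{jL},\dots,x_{(j+1)L-1}$, carry independent environments.

\medskip\noindent\emph{Step 2: the scores fluctuate.}
All the series above increase with each loop, and $\partial\tilde\beta_i/\partial w_{y_i}=\tilde\beta_i^2\ge\lambda^{-2}$. By \eqref{eq:rec}, $\tilde\beta'_i/\tilde\beta_i-\lambda\tilde\beta_i$ is increasing as well. So $\Sigma-Y/\lambda$ is an increasing function of the loops, where $Y=\sum_{i=1}^{L-1}w_{y_i}$. Let $\zeta$ be the sign of $Y-\E_\mu Y$. Harris' inequality gives
\[
\E_\mu|\Sigma^1-\Sigma^2|\ge\E_\mu|\Sigma-\E_\mu\Sigma|\ge\mathrm{Cov}(\Sigma,\zeta)\ge\frac{\mathrm{Cov}(Y,\zeta)}\lambda=\frac{\E_\mu|Y-\E_\mu Y|}\lambda .
\]
This tends to infinity with $L$, because $\nu$ is not a Dirac mass. By the strong law of large numbers, the upper and lower limits of $\frac1N\sum_{j<N}\Sigma_j$ are $\E_\mu\max(\Sigma^1,\Sigma^2)$ and $\E_\mu\min(\Sigma^1,\Sigma^2)$. Their difference is $\E_\mu|\Sigma^1-\Sigma^2|$.

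\medskip\noindent\emph{Step 3: moments along the ray.}
Let $s_k$ be the sum of $\beta'_f$ over the edges $f\to e_k$ other than $e_{k-1}$, and put $s_{-1}=\beta'_{-1}$. The value of $s_k$ for the selected path is at most the sum of its values for the two candidates. Hence $\|s_k\|_2\le C$, and the corresponding sums of $\beta''_f$ are bounded in $L^1$. Since $\beta_k^2\le1/2$, \eqref{eq:rec} gives
\begin{equation}\label{eq:filter}
\beta'_k\le\lambda+\sum_{m=-1}^k2^{m-k}s_m .
\end{equation}
So $(\beta'_k)$ is bounded in $L^2$. By \eqref{eq:rec} again, $(\beta''_k)$ is bounded in $L^1$. Thus \eqref{eq:kolm} holds for our ray.

\medskip\noindent\emph{Step 4: the scores approximate the times.}
Let $k=jL+i$ with $0\le i<L$. For $i\ge1$ we have $\beta_k-\tilde\beta_i=\beta_k\tilde\beta_i(\beta_{k-1}-\tilde\beta_{i-1})$, so $0\le\beta_k-\tilde\beta_i\le2^{-i}$. Put $\Delta_i=\beta'_k-\tilde\beta'_i\ge0$. Then $\Delta_0=\beta'_{jL}$, and for $i\ge1$,
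\[
\Delta_i\le2\lambda2^{-i}\beta'_k+\tfrac12\Delta_{i-1},\qquad
|t_k-\tilde\beta'_i/\tilde\beta_i|\le\lambda\Delta_i+\lambda^22^{-i}\beta'_k .
\]
Also $t_{jL}\le\lambda\beta'_{jL}$. Summing over $i$ and $j$, and using \eqref{eq:filter}, we obtain
\[
\Big|\sum_{k<NL}t_k-\sum_{j<N}\Sigma_j\Big|\le C\sum_{0\le k<NL}2^{-(k\bmod L)}\beta'_k\le CN+C\sum_{-1\le m<NL}c_ms_m ,
\]
where $c_m=\sum_{k\ge m}2^{m-k}2^{-(k\bmod L)}$. The sequence $(c_m)$ is $L$-periodic, and its sum over a period is at most $4$. The sums of $c_ms_m$ over the blocks are therefore independent variables with $L^2$ norm at most $C$. By the strong law of large numbers and \eqref{eq:kolm}, almost surely
\[
\limsup_{N\to\infty}\frac1N\Big|T_{NL}-\sum_{j<N}\Sigma_j\Big|\le C_2 ,
\]
with $C_2$ independent of $L$.

Choose $L$ such that $\E_\mu|\Sigma^1-\Sigma^2|>2C_2$. By Step 2, $T_{NL}/N$ has two distinct finite limit points. Since $d(o,X_{T_{NL}})=NL$, this proves (2).
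\end{proof}

\section{MERW on one-dimensional graphs: ergodic environments}\label{sec:erg}

Let $G$ be one-dimensional, with $\theta$, $I_0$, $h$ and $\psi^\pm$ as in Section \ref{sec:det}. The whole matrix $A$ is now random, with law $\mu$. We assume that its entries are bounded by a constant, that the edge weights are at least $a_*>0$, and that $\mu$ is invariant and ergodic under $\theta$. By ergodicity, $\lambda$ is deterministic and $R$-transience has probability $0$ or $1$. Define the Wronskian
\[
W=\sum_{h(x)\le0<h(y)}a_{x,y}\big(\psi^-(x)\psi^+(y)-\psi^+(x)\psi^-(y)\big).
\]

\begin{thm}\label{th:erg}
There is a deterministic $v\ge0$ such that, for $\mu$-almost every $A$, every positive eigenvector $\psi$ and every $x\in I$, the ratio $h(X_n)/n$ converges $\PP^\psi_x$-a.s.\ to $v$ or to $-v$. More precisely:
\begin{enumerate}
\item One has $v>0$ if and only if $\sum_{x\in I_0}\E_\mu[g(x)]<\infty$.
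\item If $A$ is $R$-transient, then $W>0$ and
\begin{equation}\label{eq:speed}
\frac1v=\lambda\,\E_\mu\bigg[\frac1W\sum_{x\in I_0}\psi^+(x)\psi^-(x)\bigg].
\end{equation}
The limit is $\pm v$ on the event $\{h(X_n)\to\pm\infty\}$, whose probability is $\kappa_\pm\psi^\pm(x)/\psi(x)$.
\end{enumerate}
\end{thm}

\begin{proof}[Proof of Theorem \ref{th:erg}]
We start with $\psi^+$. By Proposition \ref{prop:two}, its kernel is a measurable function of $A$ that commutes with $\theta$, and its walk reaches arbitrarily large heights.

\medskip\noindent\emph{Step 1: a walk coming from $-\infty$.}
Given $A$, sample independently, for every $k\in\Z$ and $x\in S_k$, a trajectory $\pi_k(x)$ of this walk from $x$, stopped on entering $\{h\ge k+1\}$. It has length zero if $h(x)\ge k+1$. Call its endpoint $f_k(x)\in S_{k+1}$. This system is a factor of the product of $\mu$ with an i.i.d.\ sequence, so it is ergodic.

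Choose a finite subtree of $G$ that contains $S_0$ and has a unique highest vertex $z$, with $K=h(z)\ge1$. With positive probability, every $\pi_k(x)$ with $0\le k<K$ and $x$ in this tree follows the tree towards $z$. On that event $f_{K-1}\circ\dots\circ f_0$ is constant.

By ergodicity, translates of this event occur arbitrarily far in both directions. So there is a unique sequence $Y_k\in S_k$, $k\in\Z$, with $Y_{k+1}=f_k(Y_k)$, and every forward orbit of the maps $f_k$ eventually joins it. The point $Y_k$ depends only on the maps $f_j$ with $j<k$. By the strong Markov property, given $A$ and $Y_k$, the concatenation of the $\pi_j(Y_j)$, $j\ge k$, has law $\PP^{\psi^+}_{Y_k}$. The walk from any fixed vertex is obtained in the same way from its forward orbit.

\medskip\noindent\emph{Step 2: hitting times.}
Let $T_n$ be the entrance time of this last walk into $\{h\ge n\}$. Birkhoff's theorem gives
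\[
T_n/n\longrightarrow T:=\E\big[\,|\pi_0(Y_0)|\,\big]\in[1/J,\infty].
\]
Set $v=1/T$. For $T_n\le t<T_{n+1}$,
\[
n-J(T_{n+1}-T_n)\le h(X_t)\le n .
\]
If $T<\infty$, then $T_{n+1}-T_n=o(n)$ and $h(X_t)/t\to v$. If $T=\infty$, then $\limsup h(X_t)/t\le0$.

\medskip\noindent\emph{Step 3: the value of $T$.}
Let $m_k(x)$ be the conditional mean, given $A$, of the number of visits to $x$ by the walk issued from $Y_k$. It increases to a limit $m(x)$ as $k\to-\infty$. Count the visits of each piece $\pi_k(Y_k)$, leaving out its endpoint. Stationarity then gives
\[
T=\sum_{x\in I_0}\E_\mu[m(x)].
\]
For $k\le h(x)$ the walk from $Y_k$ meets $S_{h(x)}$. From there it hits $x$ with probability at least some constant $c>0$, because transition probabilities are bounded below. Hence $c\,g(x)\le m(x)\le g(x)$. So $T<\infty$ if and only if $\sum_{x\in I_0}\E_\mu[g(x)]<\infty$.

Suppose that $A$ is $R$-transient. By \eqref{eq:path},
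\[
m_k(x)=\psi^+(x)\;\E\big[\cG(Y_k,x)/\psi^+(Y_k)\,\big|\,A\big].
\]
By symmetry, $\cG(y,x)/\cG(y,o)=F(x,y)/F(o,y)$, which tends to $\psi^-(x)$ as $h(y)\to-\infty$. It follows that $m=m(o)\,\psi^+\psi^-$.

For very negative $k$, the walk from $Y_k$ jumps from $\{h\le0\}$ to $\{h>0\}$ exactly once more than it jumps back. Take conditional means and let $k\to-\infty$:
\[
1=\sum_{h(x)\le0<h(y)}\big(m(x)p_{x,y}-m(y)p_{y,x}\big)=\frac{m(o)\,W}\lambda .
\]
This proves that $W>0$ and gives \eqref{eq:speed}. The same computation applies to the cut at any height, so $W$ does not depend on the cut.

\medskip\noindent\emph{Step 4: conclusion.}
Everything above applies to $\psi^-$, with $-h$ in place of $h$. If $A$ is $R$-recurrent, the MERW is unique and $T=\infty$ in both directions, so $h(X_n)/n\to0$.

If $A$ is $R$-transient, then $h(X_n)\to+\infty$ for $\psi^+$, so $h(X_n)/n\to v$ even when $v=0$. Formula \eqref{eq:speed} is unchanged when the two directions are exchanged, so the limit for $\psi^-$ is $-v$. The case of a general $\psi$ follows from \eqref{eq:mix}.
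\end{proof}

\begin{rem}
On $\Z$, the walk coming from $-\infty$ visits every site. Then $m=g$, and \eqref{eq:speed} reduces to the formula $v=1/\E_\mu[g(0)]$ of \cite{DGO}. The identity \eqref{eq:mix}, a standard property of Doob transforms, takes the place of their coupling for non-extremal eigenvectors.
\end{rem}

Both a positive and a zero speed occur among transient MERWs.

\begin{cor}\label{cor:erg}
\begin{enumerate}
\item On a one-dimensional graph, let the loops and the edge weights be two independent i.i.d.\ families, with the bounds above, and not both constant. Then $v>0$.
\item On $\Z$ with unit edges, let the loops be stationary and ergodic with values in $\{0,M\}$. Assume that the value $0$ occurs, and that there are arbitrarily long runs of the value $M$. Let $\ell$ be the distance from the origin to the nearest site without a loop. Then all MERWs are transient, and $v>0$ if and only if $\E_\mu[\ell]<\infty$.
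\end{enumerate}
\end{cor}

\begin{proof}[Proof of Corollary \ref{cor:erg}]
For (1), rescale $A$ so that the edge weights have essential supremum $1$, and let $M$ be that of the loops. As in Lemma \ref{lem:lambda}, $\lambda=\rho+M$. Formula \eqref{eq:form} holds with an extra factor $a_{x,y}$ in the first sum, and with $V_x$ replaced by
\[
V_x+\sum_{y\sim x}(1-a_{x,y})\chi(y)/\chi(x).
\]
For small $\eta$, the distance to the set where this potential is at least $\eta$ has an exponential tail. The proof of \eqref{eq:gl} then shows that $g$ is integrable.

For (2), the long runs give $\lambda=2+M$, and \eqref{eq:gl} reads $g(0)\le C(1+\ell)<\infty$. Keeping only the paths that stay in $(-\ell,\ell)$ gives $g(0)\ge\lambda\ell/2$.
\end{proof}

For instance, $v=0$ when the sites without loops form a stationary renewal process whose gaps have finite mean and infinite variance.

\section{Discussion and remaining questions}

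Independent loops force every MERW to escape linearly on every quasi-transitive graph. Whether all MERWs have a limiting speed depends on the geometry: they do on one-dimensional graphs, and they do not on regular trees of degree at least $3$. We leave the following questions open.

\begin{itemize}
\item On $\Z^d$ with $d\ge2$, does $X_n/n$ converge for every MERW? Theorem \ref{th:main} only keeps its limit points away from the origin. We expect convergence. By Theorem \ref{th:tree}, a proof has to use more than transitivity and independence.
\item Does the second part of Theorem \ref{th:tree} hold on every quasi-transitive graph of exponential growth? Our proof uses the monotonicity of mean passage times in the loops, which we established only on trees.
\item The constant $c$ of Theorem \ref{th:main} comes from the crude inequality \eqref{eq:harnack}, and we make no claim that it is optimal. On a regular tree, it would be interesting to determine the set of speeds reached by the eigenvectors $\psi_\xi$.
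\end{itemize}

\end{document}
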